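\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\curl}{\nabla\times}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T_h}
\newcommand{\hh}{\mathsf h}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Analysis of an unconditionally stable HDG method for three-dimensional Maxwell equations with sign-changing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce a hybridized discontinuous Galerkin (HDG) method for the three-dimensional time-harmonic Maxwell equations in passive media whose permittivity and permeability may both change sign. The method discretizes a dual saddle-point form of the equations, using a flux whose stabilization parameter is not real. If the continuous problem has inf-sup constant $\beta>0$, we prove that the discrete problem has inf-sup constant at least $c\beta^2$ on every regular polyhedral mesh. The coefficients are only bounded and measurable, and the mesh need not be fine, symmetric, or fitted to the material interfaces. We derive error estimates without regularity assumptions. We also show that isolated real resonances of dispersive media are approximated with the correct multiplicities, and that there is no spectral pollution on the real axis.
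\end{abstract}

\section{Introduction}

Metals at optical frequencies, cold plasmas, and metamaterials can have a negative permittivity or permeability. When such a material touches an ordinary dielectric, the coefficients of Maxwell's equations change sign, which is the mechanism behind surface plasmons. The variational problem is then not coercive, even up to a compact term. Its well-posedness depends on the contrasts and on the geometry of the interface \cite{BChC}. Moreover, well-posedness does not carry over to Galerkin approximations, which can be unstable on arbitrarily fine meshes \cite{CC,BCaC}.

Four remedies have been developed, mostly for scalar equations: 1) meshes with local symmetries at the interface, called $T$-conforming \cite{CC,BCaC}, whose construction at three-dimensional corners is limited to special cases (see the discussion in \cite{HHO}); 2) artificial absorption that vanishes with the mesh size, at the price of a lower rate \cite{CC}; 3) optimization and primal-dual formulations \cite{AL,CLR,BEP}; and 4) test functions or stabilization parameters adapted to the interface \cite{HHO,LR}.

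Less is known for Maxwell's equations. Ciarlet \cite{C22} analyzed edge elements in three dimensions with one sign-changing coefficient and $T$-conforming meshes. Halla \cite{Ha} treated two-dimensional eigenvalue problems on such meshes. Chaaban, Ciarlet, and Rihani \cite{CCR} recently removed the mesh condition for the two-dimensional source problem by passing to scalar potentials. For piecewise constant materials one can use boundary elements \cite{Un}. One can also minimize the residual of the first-order system. This is stable on any mesh, but it replaces the problem by its normal equations, and so gives up local conservation and holomorphic dependence on the frequency. To our knowledge it has remained open whether the three-dimensional variational problem has a Galerkin-type discretization that is stable on general meshes whenever the problem is well posed, and that also approximates its resonances correctly.

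In this paper we construct such a discretization, within the class of {\em hybridized discontinuous Galerkin} (HDG) methods \cite{CGL}. The starting point is the HDG method of Lee, Shannon, Bui-Thanh, and Shadid \cite{LSBS} for magnetohydrodynamics. They discretize the dual saddle-point form, with a multiplier for the divergence constraint, and their flux penalizes both the tangential trace of the field and the trace of the multiplier. The coupling terms cancel in the energy identity, which then controls all the jumps. Their analysis continues with a collective projection and a duality argument. We adopt this structure and give the penalty a negative imaginary part. The whole lossless Maxwell operator, whatever its signs, then cancels in the imaginary part of the energy identity. What remains controls only the stabilization. We show that the stabilization measures how far a discrete solution is from solving the continuous problem, so that continuous well-posedness controls everything else. The multiplier is essential here, because it lets the collective projection represent singular gradient fields.

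Other ingredients also have precedents. Complex penalties give absolute stability for Maxwell's equations with positive coefficients \cite{FW,LCQ}, and solvability of local HDG problems \cite{GLOP}. Dissipative perturbations have been used against spectral pollution \cite{Ma,St}. Our moment-preserving lifting follows Ern and Zanotti \cite{EZ}.

Section \ref{s:not} fixes the notation. Section \ref{s:hdg} defines the method and proves the main result, Theorem \ref{t:stab}. {\em The method is stable on every regular mesh for every well-posed passive medium, and it needs no information about contrasts, interfaces, or singularities.} Section \ref{s:err} contains the error analysis and a converse to the stability theorem. Section \ref{s:res} treats resonances, and section \ref{s:con} lists what remains open. Two appendices recall the known results that we use and construct the two operators on which the analysis rests. The paper is theoretical and reports no computations.

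\section{Notation}\label{s:not}

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz polyhedron of arbitrary topology. A mesh $\Omega_h$ is a partition of $\Omega$ into connected polyhedra $K$ of diameter $h_K$. Its set of planar faces is $\mathcal E_h$, and $h:=\max_Kh_K$. The function $\hh$ equals $h_K$ on $K$ and on $\partial K$, seen from $K$.

Meshes are {\em regular} in the sense of \cite[Chapter 1]{DD}. That is, $\Omega_h$ and its faces are subdivided by a conforming, shape-regular tetrahedral mesh $\T$, and each tetrahedron has diameter comparable to that of the element containing it. Shape-regular tetrahedral meshes are regular, however strongly graded. The submesh $\T$ occurs only in the proofs. No relation between the mesh and the coefficients is assumed.

Functions are complex-valued. The $L^2(\Omega)$ inner product $(\cdot,\cdot)$ is linear in its first argument and has norm $\|\cdot\|$. We write $\langle\cdot,\cdot\rangle:=\sum_K\langle\cdot,\cdot\rangle_{\partial K}$, with norm $\|\cdot\|_{\partial\Omega_h}$. The outward unit normal is $n$, and $u^t:=-n\times(n\times u)$. Derivatives of piecewise polynomials are taken elementwise.

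Fix a degree $k\ge1$. The spaces $\mathcal P_k(\Omega_h)$ and $\mathcal P_k(\mathcal E_h)$ consist of discontinuous piecewise polynomials of degree at most $k$. The $L^2$ projections onto them are $\Pi$ and $\mathbb P$, acting componentwise. Finally, set
\[
Y:=[L^2(\Omega)]^3\times[L^2(\Omega)]^3,\qquad \V:=H_0(\mathrm{curl};\Omega),\qquad Lv:=(\curl v,\,v).
\]
Thus $\|Lv\|$ is the norm of $v$ in $\V$.

\section{HDG Formulation}\label{s:hdg}

Given $f\in[L^2(\Omega)]^3$, we consider
\begin{equation}\label{maxwell}
\curl(\mu^{-1}\curl E)-\omega^2\varepsilon E=f\quad\text{in }\Omega,\qquad n\times E=0\quad\text{on }\partial\Omega,
\end{equation}
where $\varepsilon,\mu^{-1}\in L^\infty(\Omega;\mathbb C^{3\times3})$. Put $M:=\operatorname{diag}(\mu^{-1},-\omega^2\varepsilon)$ and $F:=(0,f)$. The weak problem is to find $E\in\V$ such that
\begin{equation}\label{weak}
a(E,v):=(MLE,Lv)=(F,Lv)\qquad\forall v\in\V.
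\end{equation}
Our only structural assumption is passivity:
\begin{equation}\label{passive}
\Im(Mx,x)\le0\qquad\forall x\in Y.
\end{equation}
It holds for real $\omega$ and Hermitian $\varepsilon,\mu$, regardless of the signs of their eigenvalues. It also holds for absorbing media. Define
\[
\beta:=\inf_{u\in\V\setminus\{0\}}\ \sup_{v\in\V\setminus\{0\}}\frac{|a(u,v)|}{\|Lu\|\,\|Lv\|}\ \le\ \|M\|.
\]
We call \eqref{weak} {\em well posed} if the operator $A$ that represents $a$ on $\V$ is invertible. Under \eqref{passive} this is equivalent to $\beta>0$. Indeed, $A-it$ is invertible for $t>0$ by the Lax--Milgram lemma. For $t<\beta/2$ its inverse has norm at most $(\beta-t)^{-1}<t^{-1}$, so a Neumann series inverts $A$. Sufficient conditions for well-posedness can be found in \cite{BChC,C22}.

To include dispersive media later, we fix a representation
\begin{equation}\label{span}
M=\sum_{\ell=1}^{n_0}m_\ell M_\ell,\qquad\text{and set}\qquad \Theta x:=\big((I-\Pi)M_\ell x\big)_{\ell=1}^{n_0}.
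\end{equation}
Here $m_\ell\in\mathbb C$ and the $M_\ell$ are bounded operators on $Y$. They are multiplications by matrix fields, except in one step of section \ref{s:res}. For a single frequency one takes $n_0=1$ and $M_1=M$. The stabilization parameter is any fixed number
\begin{equation}\label{tau}
\tau\in\mathbb C\quad\text{with}\quad\Im\tau<0,
\end{equation}
for example $\tau=-i$. We write $x\lesssim y$ for $x\le Cy$, where $C$ depends only on $\Omega$, $k$, $\tau$, the mesh regularity, and upper bounds for $n_0$, $|m_\ell|$, $\|M_\ell\|$. In particular $C$ is independent of $h$ and $\beta$. By \eqref{span},
\begin{equation}\label{theta}
\|(I-\Pi)Mx\|\lesssim\|\Theta x\|\lesssim\|x\|\qquad\forall x\in Y.
\end{equation}

We now introduce a scalar multiplier $r$ and rewrite \eqref{maxwell} in dual saddle-point form:
\begin{gather*}
E=u-\nabla r,\qquad (H,-D)=M(\curl u,E)-F,\\
\curl H-D=0,\qquad \nabla\cdot(D+\tau\nabla r)=0,
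\end{gather*}
with $n\times u=0$ and $r=0$ on $\partial\Omega$. The last two equations give $\Delta r=0$. Hence $r=0$, and we recover \eqref{maxwell}.

The discrete space $X_h$ consists of all
\[
U=(u,\hat u,r,\hat r)\in[\mathcal P_k(\Omega_h)]^3\times[\mathcal P_k(\mathcal E_h)]^3\times\mathcal P_k(\Omega_h)\times\mathcal P_k(\mathcal E_h)
\]
such that $\hat u$ is tangential and $\hat u$, $\hat r$ vanish on $\partial\Omega$. Test functions are written $V=(v,\hat v,q,\hat q)$. The discrete curl $\mathsf CU$ and gradient $\mathsf GU$ belong to $[\mathcal P_k(\Omega_h)]^3$ and are defined by
\begin{equation}\label{CG}
\begin{aligned}
(\mathsf CU,z)_K&=(u,\curl z)_K+\langle n\times\hat u,z\rangle_{\partial K},\\
(\mathsf GU,z)_K&=-(r,\nabla\cdot z)_K+\langle\hat r,z\cdot n\rangle_{\partial K}
\end{aligned}
\end{equation}
for all $z\in[\mathcal P_k(K)]^3$. Integration by parts and the discrete trace inequality give
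\begin{equation}\label{CGest}
\|\mathsf CU-\curl u\|\lesssim\|\hh^{-1/2}(u^t-\hat u)\|_{\partial\Omega_h},\qquad
\|\mathsf GU-\nabla r\|\lesssim\|\hh^{-1/2}(r-\hat r)\|_{\partial\Omega_h}.
\end{equation}
The pair $LE=(\curl E,E)$ is approximated by
\[
L_hU:=(\mathsf CU,\ u-\mathsf GU),
\]
and the discrete constitutive law is
\[
(H_h,-D_h):=\Pi\big(ML_hU-F+\tau\Theta^*\Theta L_hU\big).
\]
The last term acts elementwise. It vanishes on each element where the $M_\ell$ are constant. The HDG flux is
\begin{equation}\label{flux}
\begin{bmatrix}\hat F^1\\ \hat F^2\end{bmatrix}
:=\begin{bmatrix}n\times H_h+\tau\hh^{-1}(u^t-\hat u)\\ (D_h+\tau\mathsf GU)\cdot n-\tau\hh^{-1}(r-\hat r)\end{bmatrix}.
\end{equation}
These two components correspond to the magnetic components of the flux in \cite{LSBS}. The {\em local solver} on $K$ is
\begin{subequations}\label{local}
\begin{align}
(H_h,\curl v)_K-(D_h,v)_K+\langle\hat F^1,v\rangle_{\partial K}&=0,\label{local1}\\
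-(D_h+\tau\mathsf GU,\nabla q)_K+\langle\hat F^2,q\rangle_{\partial K}&=0,\label{local2}
\end{align}
\end{subequations}
and the elements are coupled by the conservation conditions
\begin{equation}\label{global}
\langle\hat F^1,\hat v\rangle=0,\qquad\langle\hat F^2,\hat q\rangle=0.
\end{equation}
Both \eqref{local} and \eqref{global} are imposed for all $V\in X_h$.

For the analysis we need a compact form. Define
\begin{align*}
j(U,V)&:=\langle\hh^{-1}(u^t-\hat u),v^t-\hat v\rangle+\langle\hh^{-1}(r-\hat r),q-\hat q\rangle+(\mathsf GU,\mathsf GV),\\
s(U,V)&:=j(U,V)+(\Theta L_hU,\Theta L_hV).
\end{align*}
For piecewise polynomials $z$ of degree $k$, \eqref{CG} gives
\[
(z,\mathsf CV)=(z,\curl v)+\langle n\times z,v-\hat v\rangle,\qquad (z,\mathsf GV)=(z,\nabla q)-\langle z\cdot n,q-\hat q\rangle.
\]
Hence \eqref{local}--\eqref{global} is equivalent to finding $U_h\in X_h$ such that
\begin{equation}\label{scheme}
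a_h(U_h,V):=(ML_hU_h,L_hV)+\tau s(U_h,V)=(F,L_hV)\qquad\forall V\in X_h.
\end{equation}
Let $|\cdot|_j$ and $|\cdot|_s$ be the seminorms of $j$ and $s$, and put
\[
\tn U^2:=\|L_hU\|^2+|U|_j^2,\qquad\text{so that}\qquad |U|_j\le|U|_s\lesssim\tn U.
\]
This is a norm. If $\tn U=0$, then \eqref{CGest} shows that $r$ is constant on each element. Since $r=\hat r$ on all faces and $\hat r=0$ on $\partial\Omega$, both $r$ and $\hat r$ vanish. Then $u=\mathsf GU=0$ and $\hat u=u^t=0$.

\subsection{Well-posedness of the HDG formulation}

The following lemma is proved in Appendix \ref{a:proj}. It does not involve the coefficients.

\begin{lemma}\label{l:IJ}
There are linear maps $\I:\V\to X_h$ and $\J:X_h\to\V$ such that, for all $v\in\V$ and $V\in X_h$,
\begin{align}
L_h\I v&=\Pi Lv,&\tn{\I v}&\lesssim\|Lv\|,\label{I}\\
\Pi L\J V&=L_hV,&\|L\J V-L_hV\|&\lesssim|V|_j.\label{J}
\end{align}
\end{lemma}

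Let $\beta_h$ be the inf-sup constant of $a_h$ on $X_h$ in the norm $\tn\cdot$.

\begin{theorem}\label{t:stab}
Assume \eqref{passive}, \eqref{span}, and \eqref{tau}. On every regular mesh,
\[
\beta_h\gtrsim\beta^2.
\]
In particular, the HDG system has a unique solution whenever \eqref{weak} is well posed.
\end{theorem}

\begin{proof}
We may assume $\beta>0$. Fix $U\in X_h$ and let $\delta:=\sup_{V\ne0}|a_h(U,V)|/\tn V$. Taking $V=U$ and using \eqref{passive}, we obtain the energy inequality
\begin{equation}\label{energy}
|\Im\tau|\,|U|_s^2\le-\Im a_h(U,U)\le\delta\,\tn U.
\end{equation}

Next we insert $\J U$ into the continuous problem. For $v\in\V$, the first identity in \eqref{I} gives
\[
(ML_hU,Lv)=((I-\Pi)ML_hU,Lv)+(ML_hU,L_h\I v).
\]
Therefore
\begin{equation}\label{key}
\begin{aligned}
a(\J U,v)={}&(M(L\J U-L_hU),Lv)+((I-\Pi)ML_hU,Lv)\\
&+a_h(U,\I v)-\tau s(U,\I v).
\end{aligned}
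\end{equation}
The first term is $\lesssim|U|_j\|Lv\|$ by \eqref{J}, and the second is $\lesssim|U|_s\|Lv\|$ by \eqref{theta}. By \eqref{I}, the last two are $\lesssim(\delta+|U|_s)\|Lv\|$. The definition of $\beta$ now gives
\[
\beta\|L\J U\|\lesssim\delta+|U|_s.
\]
We use \eqref{J} again, then $\beta\lesssim1$, and then \eqref{energy}:
\[
\tn U\lesssim\|L\J U\|+|U|_j\lesssim\beta^{-1}(\delta+|U|_s)\lesssim\beta^{-1}\delta+\beta^{-1}\delta^{1/2}\tn U^{1/2}.
\]
Young's inequality absorbs $\tn U^{1/2}$ into the left side and yields $\tn U\lesssim\beta^{-2}\delta$. The system \eqref{scheme} is square, so it is uniquely solvable.
\end{proof}

\begin{remark}
The absorption requires neither a small mesh size nor a large penalty. It works because $|U|_s$ is squared in \eqref{energy}. The block structure of $M$ was not used, so the theorem also covers passive media with magnetoelectric coupling.
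\end{remark}

\subsection{Well-posedness of the local solver}

Static condensation eliminates $(u,r)$ and leaves a system for $(\hat u,\hat r)$. The next theorem justifies this for all media made of finitely many homogeneous materials with invertible permittivity, including on elements cut by an interface. The other results of the paper do not depend on it.

\begin{theorem}
Assume \eqref{passive} and \eqref{tau}. Suppose that $\mu^{-1}=\nu_0$ and $\omega^2\varepsilon=\gamma_0$ on a subset of $K$ of positive measure, where $\nu_0,\gamma_0$ are constant matrices and $\gamma_0$ is invertible. Then \eqref{local} determines $(u,r)$ on $K$ uniquely from $(\hat u,\hat r,f)$.
\end{theorem}

\begin{proof}
Let $\hat u$, $\hat r$, and $f$ vanish. Test \eqref{local1} with $u$, subtract \eqref{local2} tested with $r$, and take the imaginary part. As in \eqref{energy}, the contribution of $K$ to $|U|_s^2$ vanishes. By \eqref{CGest}, $r=0$ and $\mathsf CU=\curl u$ on $K$.

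Since $\Theta L_hU=0$ on $K$, the fields $\mu^{-1}\curl u$ and $\omega^2\varepsilon u$ are polynomials there, equal to $H_h$ and $D_h$. Polynomials that agree on a set of positive measure coincide, so $H_h=\nu_0\curl u$ and $D_h=\gamma_0u$ on all of $K$. Equation \eqref{local1} now says
\[
\curl(\nu_0\curl u)=\gamma_0u.
\]
If $u\ne0$, the right side has the same degree as $u$, while the left side has lower degree or vanishes. Hence $u=0$.
\end{proof}

\section{Error analysis}\label{s:err}

For $v\in\V$ define the approximation error
\[
d_h(v):=\inf_{V\in X_h}\big(\|Lv-L_hV\|+|V|_j\big)+\|\Theta Lv\|.
\]
Since $\|\Theta L_hV\|\lesssim\|\Theta Lv\|+\|Lv-L_hV\|$, we have
\begin{equation}\label{dh}
\inf_{V\in X_h}\big(\|Lv-L_hV\|+|V|_s\big)\lesssim d_h(v).
\end{equation}
Limits $h\to0$ are taken along uniformly regular meshes, and $\|\cdot\|_{t,\Omega_h}$ is the elementwise $H^t$ norm.

\begin{lemma}\label{l:approx}
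For every $v\in\V$, $d_h(v)\to0$ as $h\to0$. For integers $1\le t\le k$,
\begin{equation}\label{rate}
d_h(v)\lesssim h^t\Big(\|v\|_{t+1,\Omega_h}+\sum_\ell\|M_\ell Lv\|_{t,\Omega_h}\Big)
\end{equation}
whenever the right side is finite. On conforming tetrahedral meshes, the infimum in $d_h(v)$ is at most the error of best approximation of $v$ by edge elements of degree $k$.
\end{lemma}

\begin{proof}
Suppose that $v\in\V$ is elementwise in $H^{t+1}$. Its tangential trace is single-valued and vanishes on $\partial\Omega$, so $V:=(\Pi v,\mathbb Pv^t,0,0)\in X_h$. By \eqref{CG}, $L_hV=\Pi Lv$. By \eqref{approx}, $\|Lv-L_hV\|+|V|_j\lesssim h^t\|v\|_{t+1,\Omega_h}$. Applying \eqref{approx} also to $M_\ell Lv$ gives \eqref{rate}.

For general $v$, the infimum tends to zero because $[C_c^\infty(\Omega)]^3$ is dense in $\V$. The term $\|\Theta Lv\|$ tends to zero because $\Pi\to I$ strongly. Finally, if $v_h\in\V\cap[\mathcal P_k(\Omega_h)]^3$, then $V=(v_h,v_h^t,0,0)$ satisfies $L_hV=Lv_h$ and $|V|_j=0$.
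\end{proof}

The exact fields need not have square-integrable traces on faces. The next lemma measures consistency without using such traces.

\begin{lemma}[Consistency]\label{l:cons}
For $y\in Y$ and $W\in X_h$,
\[
|(y,L_hW)-(y,L\J W)|\lesssim\|(I-\Pi)y\|\,|W|_j.
\]
In particular, $|(y,L_hW)|\lesssim\|(I-\Pi)y\|\,|W|_j$ if $y$ is orthogonal to $L\V$.
\end{lemma}

\begin{proof}
By \eqref{J}, $L_hW-L\J W$ is orthogonal to $\Pi y$ and has norm $\lesssim|W|_j$.
\end{proof}

In the following lemma, $M$ in \eqref{weak} and in the first term of \eqref{scheme} may be any bounded operator on $Y$, and $F$ may be any element of $Y$. Neither passivity nor a relation between $M$ and $\Theta$ is needed. The constants depend also on $\|M\|$.

\begin{lemma}[Error and duality estimates]\label{l:err}
Let $\beta_h>0$, let $E$ solve \eqref{weak}, and let $U_h$ solve \eqref{scheme}. Set
\[
e:=LE-L_hU_h,\qquad y:=MLE-F,\qquad\eta:=d_h(E)+\|(I-\Pi)y\|.
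\]
Then
\begin{equation}\label{primal}
\|e\|+|U_h|_s\lesssim(1+\beta_h^{-1})\,\eta.
\end{equation}
Let further $F^*\in Y$ and $Z\in\V$ satisfy the adjoint problem $a(v,Z)=(Lv,F^*)$ for all $v\in\V$. With $y^*:=M^*LZ-F^*$ and $\eta^*:=d_h(Z)+\|(I-\Pi)y^*\|$,
\begin{equation}\label{dual}
|(e,F^*)|\lesssim(1+\beta_h^{-1})\,\eta\,\eta^*.
\end{equation}
\end{lemma}

\begin{proof}
Both $y$ and $y^*$ are orthogonal to $L\V$. For $V,W\in X_h$, \eqref{scheme} gives the error equation
\[
a_h(U_h-V,W)=(M(LE-L_hV),L_hW)-(y,L_hW)-\tau s(V,W).
\]
By Lemma \ref{l:cons},
\[
\beta_h\tn{U_h-V}\lesssim\|LE-L_hV\|+\|(I-\Pi)y\|+|V|_s.
\]
The triangle inequality and \eqref{dh} prove \eqref{primal}.

For the second estimate, note that
\[
(e,F^*)=(Me,LZ)-(e,y^*)=(Me,LZ)+(L_hU_h,y^*).
\]
By \eqref{scheme}, $(Me,L_hV)=(y,L_hV)+\tau s(U_h,V)$ for every $V\in X_h$. Hence
\[
(e,F^*)=(Me,LZ-L_hV)+(y,L_hV)+\tau s(U_h,V)+(L_hU_h,y^*).
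\]
Lemma \ref{l:cons} applies to the second and fourth terms, and we get
\[
|(e,F^*)|\lesssim\big(\|e\|+|U_h|_s+\|(I-\Pi)y\|\big)\big(\|LZ-L_hV\|+|V|_s+\|(I-\Pi)y^*\|\big).
\]
Now use \eqref{primal}, and apply \eqref{dh} to $Z$.
\end{proof}

We return to the assumptions of Theorem \ref{t:stab}, with $F=(0,f)$.

\begin{theorem}\label{t:err}
Let \eqref{weak} be well posed. On every regular mesh,
\begin{align}
\|LE-L_hU_h\|+|U_h|_s&\lesssim\beta^{-2}\big(d_h(E)+\|(I-\Pi)f\|\big),\label{apriori}\\
\|LE-L_hU_h\|&\lesssim\beta^{-1}\big(|U_h|_s+\|(I-\Pi)f\|\big).\label{aposteriori}
\end{align}
Consequently, $L_hU_h\to LE$ for every $f\in[L^2(\Omega)]^3$. The error is $O(h^t)$ if $f$ and $E$ have the elementwise regularity $H^t$ and that required in \eqref{rate}, respectively. If the $M_\ell$ are constant on each element, the method is quasi-optimal up to data oscillation:
\begin{equation}\label{cea}
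\|LE-L_hU_h\|+|U_h|_j\lesssim\beta^{-2}\Big(\inf_{V\in X_h}\big(\|LE-L_hV\|+|V|_j\big)+\|(I-\Pi)f\|\Big).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{theta}, $\|(I-\Pi)y\|\lesssim\|\Theta LE\|+\|(I-\Pi)f\|$. So \eqref{apriori} follows from \eqref{primal} and Theorem \ref{t:stab}. Lemma \ref{l:approx} gives the convergence and the rate. If the $M_\ell$ are elementwise constant, then $\Theta L_hV=0$. Thus $\|\Theta LE\|\lesssim\|LE-L_hV\|$ for all $V$, which gives \eqref{cea}.

For \eqref{aposteriori}, take $U=U_h$ in \eqref{key} and use $a_h(U_h,\I v)=(\Pi F,Lv)$. This gives
\[
a(\J U_h-E,v)=(M(L\J U_h-L_hU_h),Lv)+((I-\Pi)(ML_hU_h-F),Lv)-\tau s(U_h,\I v).
\]
The right side is $\lesssim(|U_h|_s+\|(I-\Pi)f\|)\|Lv\|$. The definition of $\beta$ and \eqref{J} finish the proof.
\end{proof}

The assumption of well-posedness cannot be weakened, as the next result shows.

\begin{theorem}\label{t:conv}
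There holds $\limsup_{h\to0}\beta_h\lesssim\beta$. Hence the method is uniformly stable as $h\to0$ if and only if \eqref{weak} is well posed.
\end{theorem}

\begin{proof}
Fix $v\in\V$ with $\|Lv\|=1$. By Lemma \ref{l:approx} and \eqref{dh}, there are $V_h\in X_h$ with $\|Lv-L_hV_h\|+|V_h|_s\to0$. In particular $\tn{V_h}\to1$. For $W\in X_h$,
\[
a_h(V_h,W)=a(v,\J W)+(MLv,L_hW-L\J W)+(M(L_hV_h-Lv),L_hW)+\tau s(V_h,W).
\]
The last three terms are $o(1)\tn W$, uniformly in $W$; for the first of them use Lemma \ref{l:cons}. Also $\|L\J W\|\lesssim\tn W$. Therefore
\[
\limsup_{h\to0}\beta_h\lesssim\sup_{w\ne0}\frac{|a(v,w)|}{\|Lw\|}.
\]
Take the infimum over $v$, and combine the result with Theorem \ref{t:stab}.
\end{proof}

\section{Resonances of dispersive media}\label{s:res}

Let $M(\omega)=\sum_\ell m_\ell(\omega)M_\ell$, where the $m_\ell$ are holomorphic in an open set $O\subset\mathbb C$. Assume \eqref{passive} for all real $\omega\in O$. This covers finitely many Drude--Lorentz materials occupying arbitrary measurable sets: each $M_\ell$ is the indicator function of one material, placed in one block of $M$.

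The form $s$ does not depend on $\omega$, so the matrix $A_h(\omega)$ of $a_h$ is holomorphic. We call the zeros of $\det A_h(\omega)$ {\em discrete resonances} and count them with their order. The {\em spectrum} $\Sigma$ is the set of $\omega\in O$ at which $A(\omega)$ is not invertible. Its real points are the zeros of the continuous function $\beta(\omega)$. They include the intervals of critical contrast, where $A(\omega)$ is not Fredholm.

\begin{theorem}[No pollution]\label{t:poll}
Let $S\subset O\cap\mathbb R$ be a compact interval. There are $c,C>0$ such that, on every regular mesh, each discrete resonance $\omega_h$ with $\Re\omega_h\in S$ and $|\Im\omega_h|\le c$ satisfies
\[
\beta(\Re\omega_h)^2\le C\,|\Im\omega_h|.
\]
Thus every real accumulation point in $O$ of discrete resonances lies in $\Sigma$. Moreover, a real $\omega\in O$ lies in $\Sigma$ if and only if $\beta_h(\omega)\to0$ as $h\to0$.
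\end{theorem}

\begin{proof}
Choose $c$ so that $S+i[-c,c]\subset O$. The norm $\tn\cdot$ is independent of $\omega$, so
\[
|\beta_h(\omega)-\beta_h(\omega')|\le\|M(\omega)-M(\omega')\|.
\]
Since $\beta_h(\omega_h)=0$, we get $\beta_h(\Re\omega_h)\le C|\Im\omega_h|$. Theorem \ref{t:stab} gives the stated bound, and the continuity of $\beta$ gives the second claim. The last claim follows from Theorems \ref{t:stab} and \ref{t:conv}.
\end{proof}

\begin{theorem}[Convergence of resonances]\label{t:eig}
Let $\omega_0\in\mathbb R$ be an isolated point of $\Sigma$ at which $A(\omega_0)$ is Fredholm. Let $N:=\ker A(\omega_0)$, and let $m$ be the algebraic multiplicity of $\omega_0$. There is $\rho>0$ such that, for small $h$, exactly $m$ discrete resonances lie in $\{|\omega-\omega_0|<\rho\}$. They converge to $\omega_0$ as $h\to0$. If $m=\dim N$, then each of them satisfies
\[
|\omega_h-\omega_0|\le C\delta_h^2,\qquad\delta_h:=\sup_{\phi\in N,\ \|L\phi\|=1}d_h(\phi),
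\]
with $C$ independent of $h$.
\end{theorem}

\begin{proof}
{\em Step 1: removing the kernel.} Let $R$ be the orthogonal projection of $Y$ onto the finite-dimensional space $LN$. Put $\tilde M(\omega):=M(\omega)-iR$. Denote by $\tilde a$, $\tilde a_h$ the forms obtained by replacing $M$ with $\tilde M$ while keeping $s$ unchanged. Their operators are $\tilde A(\omega)$ and $\tilde A_h(\omega)$.

The operator $\tilde M(\omega_0)$ is passive, and we claim that $\tilde A(\omega_0)$ is bounded below. Suppose that $\|Lu_p\|=1$ and $\tilde A(\omega_0)u_p\to0$. The imaginary part of $\tilde a(u_p,u_p)$ shows that $RLu_p\to0$, and so $A(\omega_0)u_p\to0$. The Fredholm property gives $\operatorname{dist}(u_p,N)\to0$, that is, $(I-R)Lu_p\to0$. This contradicts $\|Lu_p\|=1$. Hence $\tilde A(\omega_0)$ is invertible.

Apply Theorem \ref{t:stab} to $\tilde M(\omega_0)$, with $R$ appended to the list of the $M_\ell$. The resulting discrete form differs from $\tilde a_h$ at $\omega_0$ by a form of norm at most $|\tau|\,\|(I-\Pi)R\|^2$. This tends to zero because $R$ has finite rank. By perturbation there are $\rho,h_0>0$ such that $\tilde A(\omega)$ is invertible and $\tilde a_h$ is uniformly stable for $|\omega-\omega_0|\le2\rho$ and $h\le h_0$. We decrease $\rho$ so that this disc contains no other point of $\Sigma$.

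{\em Step 2: reduction to matrices.} Let $S(\omega):F\mapsto LE$ and $S_h(\omega):F\mapsto L_hU_h$ be the solution operators of $\tilde a$ and $\tilde a_h$. On $LN$ define
\[
T(\omega):=I+iRS(\omega),\qquad T_h(\omega):=I+iRS_h(\omega).
\]
We have $A=\tilde A\,(I+i\tilde A^{-1}L^*RL)$, and the second factor has determinant $\det T$. So $\det T$ vanishes in the disc only at $\omega_0$, and the order of this zero is $m$ \cite{GS}. In the same way,
\[
\det A_h=\det\tilde A_h\,\det T_h.
\]
The holomorphic matrices $T_h$ are uniformly bounded. They converge pointwise to $T$ by \eqref{primal} and Lemma \ref{l:approx}. By Vitali's theorem the convergence is locally uniform in $\{|\omega-\omega_0|<2\rho\}$. Hurwitz's theorem now gives the count and the convergence of the discrete resonances.

{\em Step 3: the rate.} Work at $\omega_0$, and take $\phi,\psi\in N$ of unit norm. We have $\Im(ML\psi,L\psi)=0$, and the imaginary part of $M$ is semidefinite. Hence $M^*L\psi=ML\psi$, and $a(v,\psi)=0$ for all $v\in\V$.

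For the form $\tilde a$, the datum $F=L\phi$ therefore has the solution $E=i\phi$. The adjoint datum $F^*=L\psi$ has the solution $Z=-i\psi$. In particular $T(\omega_0)=0$. In Lemma \ref{l:err}, applied with $\tilde M$, we find
\[
y=iML\phi,\qquad y^*=-iML\psi.
\]
By \eqref{theta}, $\eta,\eta^*\lesssim\delta_h$. Since $(T_h(\omega_0)L\phi,L\psi)=-i(e,F^*)$, estimate \eqref{dual} gives
\[
\|T_h(\omega_0)\|\le C\delta_h^2.
\]

Write $T(\omega)=(\omega-\omega_0)Q(\omega)$ and $T_h(\omega)=T_h(\omega_0)+(\omega-\omega_0)Q_h(\omega)$. Then $Q_h\to Q$ locally uniformly. If $m=\dim N$, then $\det Q(\omega_0)\ne0$, so $Q_h(\omega_h)^{-1}$ is bounded for small $h$. For a unit vector $x\in\ker T_h(\omega_h)$ we have
\[
(\omega_h-\omega_0)\,x=-Q_h(\omega_h)^{-1}T_h(\omega_0)\,x,
\]
which proves the estimate.
\end{proof}

\section{Conclusions and future work}\label{s:con}

A non-real stabilization parameter in a dual saddle-point HDG flux transfers well-posedness from the Maxwell problem to its discretization on every regular mesh. This gives a locally conservative method for three-dimensional sign-changing media that converges without regularity assumptions, is quasi-optimal up to data oscillation on fitted meshes, and approximates isolated real resonances correctly.

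Several questions remain. We have not tracked the dependence of the constants on $k$, and we do not know whether the exponent in $\beta^2$ is sharp for this method. Integrals over cut elements are assumed to be exact. Non-real resonances are not covered by Theorem \ref{t:eig}, and spurious discrete resonances may occur away from the real axis. At critical contrasts, Theorem \ref{t:poll} detects the loss of well-posedness, but we do not approximate the limiting absorption solution.

\appendix

\section{Auxiliary results}

We use the inverse and discrete trace inequalities on regular meshes, and the estimate
\begin{equation}\label{approx}
\|v-\Pi v\|_K+h_K^{1/2}\|v-\Pi v\|_{\partial K}\lesssim h_K^t|v|_{H^t(K)},\qquad t=1,\dots,k+1.
\end{equation}
All three are in \cite[Chapter 1]{DD}. We also need the following two known results.

\begin{lemma}[Regular decomposition \cite{HP}]\label{l:reg}
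Every $v\in\V$ can be written as $v=z+\nabla\varphi$, where $z\in[H_0^1(\Omega)]^3$ and $\varphi\in H_0^1(\Omega)$ depend linearly on $v$ and
\[
\|z\|_{H^1(\Omega)}+\|\varphi\|_{H^1(\Omega)}\lesssim\|Lv\|.
\]
\end{lemma}

\begin{lemma}[Averaging \cite{KP,HPSS,EG}]\label{l:avg}
There are linear maps $q\mapsto q^c$ from $\mathcal P_k(\T)$ to $\mathcal P_k(\T)\cap H_0^1(\Omega)$, and $v\mapsto v^c$ from $[\mathcal P_k(\T)]^3$ to $[\mathcal P_k(\T)]^3\cap\V$, such that
\[
\|\hh^{-1}(q-q^c)\|^2\lesssim\sum_\sigma h_\sigma^{-1}\|[\![q]\!]\|_\sigma^2,\qquad
\|\hh^{-1}(v-v^c)\|^2\lesssim\sum_\sigma h_\sigma^{-1}\|[\![v^t]\!]\|_\sigma^2.
\]
The sums run over the triangular faces $\sigma$ of $\T$, of diameter $h_\sigma$. The bracket denotes the jump on interior faces and the trace on boundary faces.
\end{lemma}

These maps average the Lagrange or second-kind N\'ed\'elec degrees of freedom and set those on the boundary to zero.

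\section{The collective projection and the lifting}\label{a:proj}

We begin with a scalar lifting, constructed as in \cite{EZ}.

\begin{lemma}\label{l:lift}
Let $q\in\mathcal P_k(\T)$. Let $\hat q$ be a polynomial of degree at most $k$ on each face of $\T$, with $\hat q=0$ on $\partial\Omega$. There is a piecewise polynomial $\varphi=\J_0(q,\hat q)\in H_0^1(\Omega)$, linear in $(q,\hat q)$, with the following properties. The function $\varphi-q$ is orthogonal to $\mathcal P_k$ on each tetrahedron, $\varphi-\hat q$ is orthogonal to $\mathcal P_k$ on each face, and
\[
\|\hh^{-1}(\varphi-q)\|+\|\nabla(\varphi-q)\|\lesssim\kappa:=\|\hh^{-1/2}(q-\hat q)\|_{\partial\T}.
\]
\end{lemma}

\begin{proof}
The jumps of $q$ are differences of values of $q-\hat q$. So Lemma \ref{l:avg} and the discrete trace inequality give
\[
\|\hh^{-1}(q-q^c)\|+\|\hh^{-1/2}(\hat q-q^c)\|_{\partial\T}\lesssim\kappa.
\]
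For an interior face $\sigma$, let $b_\sigma$ be the product of the hat functions of its three vertices. Define $p_\sigma\in\mathcal P_k(\sigma)$ by
\[
\langle b_\sigma p_\sigma,p\rangle_\sigma=\langle\hat q-q^c,p\rangle_\sigma\qquad\forall p\in\mathcal P_k(\sigma).
\]
Extend $p_\sigma$ by writing it as a homogeneous polynomial of degree $k$ in the same three hat functions, and set $\varphi_1:=\sum_\sigma b_\sigma p_\sigma$. Each $b_\sigma$ vanishes on all other faces, and scaling gives $\|\hh^{-1}\varphi_1\|\lesssim\kappa$.

For a tetrahedron $T$, let $b_T$ be its quartic bubble. Define $p_T\in\mathcal P_k(T)$ by
\[
(b_Tp_T,p)_T=(q-q^c-\varphi_1,p)_T\qquad\forall p\in\mathcal P_k(T).
\]
Then $\varphi_2:=\sum_Tb_Tp_T$ vanishes on all faces and satisfies $\|\hh^{-1}\varphi_2\|\lesssim\kappa$. The function $\varphi:=q^c+\varphi_1+\varphi_2$ has the required moments and satisfies the $L^2$ bound. The gradient bound follows from the inverse inequality.
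\end{proof}

\begin{proof}[Proof of Lemma \ref{l:IJ}]
{\em The projection.} Decompose $v=z+\nabla\varphi$ by Lemma \ref{l:reg}, and set
\[
\I v:=(\Pi z,\ \mathbb Pz^t,\ -\Pi\varphi,\ -\mathbb P\varphi).
\]
The field unknowns thus carry the regular part of $v$, and the multiplier carries the gradient part. Faces are planar, so the projections can be dropped in \eqref{CG}. Integration by parts then gives
\[
\mathsf C\I v=\Pi\curl z=\Pi\curl v,\qquad\mathsf G\I v=-\Pi\nabla\varphi.
\]
Hence $L_h\I v=(\Pi\curl v,\ \Pi z+\Pi\nabla\varphi)=\Pi Lv$.

On each face of $K$ we have $(\Pi z)^t-\mathbb Pz^t=\mathbb P(\Pi z-z)^t$, and likewise for $\varphi$. So \eqref{approx} with $t=1$ yields
\[
|\I v|_j\lesssim\|\nabla z\|+\|\nabla\varphi\|\lesssim\|Lv\|.
\]
This proves \eqref{I}.

{\em The lifting.} Let $V=(v,\hat v,q,\hat q)\in X_h$. On faces of $\T$ that lie inside an element of $\Omega_h$, set $\hat v:=v^t$ and $\hat q:=q$. By Lemma \ref{l:avg} and the inverse and trace inequalities,
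\begin{equation}\label{vc}
\|\hh^{-1}(v-v^c)\|+\|\nabla(v-v^c)\|+\|\hh^{-1/2}(v-v^c)\|_{\partial\T}\lesssim|V|_j.
\end{equation}
The trace $(v^c)^t$ is single-valued and vanishes on $\partial\Omega$. Applying $\J_0$ to each Cartesian component, we may therefore define
\[
z:=\J_0\big(v-v^c,\ \hat v-(v^c)^t\big),\qquad\varphi:=\J_0(q,\hat q),\qquad\J V:=v^c+z-\nabla\varphi\in\V.
\]
On faces, the two arguments that define $z$ differ by $(v^t-\hat v)+((v-v^c)\cdot n)n$. Hence Lemma \ref{l:lift} and \eqref{vc} give
\[
\|\hh^{-1}z\|+\|\nabla z\|\lesssim|V|_j.
\]
The seminorm $|V|_j$ contains $\|\mathsf GV\|$. So \eqref{CGest} gives $\|\nabla q\|\lesssim|V|_j$, and Lemma \ref{l:lift} gives $\|\nabla\varphi\|\lesssim|V|_j$.

Put $w:=v^c+z\in\V$. By construction,
\[
\Pi w=v,\qquad\mathbb Pw^t=\hat v,\qquad\Pi\varphi=q,\qquad\mathbb P\varphi=\hat q.
\]
Integrating by parts on each $K$ and comparing with \eqref{CG}, we obtain $\Pi\curl w=\mathsf CV$ and $\Pi\nabla\varphi=\mathsf GV$. Thus $\Pi L\J V=(\mathsf CV,\ v-\mathsf GV)=L_hV$.

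Finally, the two components of $L\J V-L_hV$ are
\[
\curl(v^c-v)+\curl z+(\curl v-\mathsf CV)\qquad\text{and}\qquad(v^c-v)+z-\nabla\varphi+\mathsf GV.
\]
By \eqref{CGest}, \eqref{vc}, the bounds above, and $h\le\operatorname{diam}\Omega$, every term has norm $\lesssim|V|_j$. This proves \eqref{J}.
\end{proof}

\end{document}
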